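# Spectral stability of small hydroelastic Stokes waves in deep water: the full non-resonant classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsiao, Li, Zhang and Zhu described the four Bloch eigenvalues near the origin for small deep-water Stokes waves with surface tension $\kappa$ and bending rigidity $b$. They found two modulationally stable regions and left two transition curves undecided. We decide the stability of the whole $L^2(\mathbb R)$ spectrum for every non-resonant $(\kappa,b)$. Small waves are spectrally stable if and only if
$$88b^2+(6\kappa-54)b+2\kappa^2+\kappa+8<0,$$
and in that case they have no growing three-dimensional modes either. Both transition curves, and all of the other modulationally stable region, are unstable.

## 1. Introduction

Consider irrotational deep water with unit gravity and surface pressure
$$\mathcal P=-\kappa K+b\big(K_{ss}+\tfrac12K^3\big),$$
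where $K$ is curvature and $s$ is arclength. Put
$$\omega(k)=\sqrt{|k|(1+\kappa k^2+bk^4)},\qquad c_0=\omega(1).$$
We call $(\kappa,b)$ *admissible* if $\kappa,b\ge0$ are not both zero and $\omega(n)\ne nc_0$ for all integers $n\ge2$. For admissible parameters there is a branch of $2\pi$-periodic Stokes waves of amplitude $\epsilon$ and speed $c(\epsilon)$. Define
$$P_{11}=88b^2+(6\kappa-54)b+2\kappa^2+\kappa+8,\qquad P_{22}=15b^2+(22\kappa+30)b+3\kappa^2+6\kappa-1,$$
$$\rho=1-2\kappa-14b,\qquad e_{11}=\frac{P_{11}}{8c_0\rho},$$
$$d(\mu)=\frac{\omega(1+\mu)+\omega(1-\mu)-2c_0}{2\mu^2},\qquad d_0=d(0)=\frac{\omega''(1)}2=\frac{P_{22}}{8c_0^3}.$$

Let $\mathcal L$ be the linearization at the wave and $\mathcal L_\mu$ its Bloch operators (Section 3). The wave is *spectrally stable* if the $L^2(\mathbb R)$ spectrum of $\mathcal L$ lies in $i\mathbb R$. It is *3D stable* if, for every Floquet exponent and every transverse wavenumber, the linearized three-dimensional problem has no eigenvalue off $i\mathbb R$.

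### Previous results

The best result for this problem is that of Hsiao, Li, Zhang and Zhu [1]. For admissible parameters with $b>0$ and small $\mu>0$, they describe the four eigenvalues of $\mathcal L_\mu$ near $0$. Two are imaginary. The other two, the Benjamin–Feir pair, are
$$\lambda^\pm=i\mu\nu_1\pm\mu\sqrt{\Delta},\qquad \Delta=-d_0e_{11}\epsilon^2-d_0^2\mu^2+O\big((|\epsilon|+|\mu|)^3\big),\tag{1.1}$$
with $\nu_1$ real. Hence the wave is unstable if $d_0e_{11}<0$. The set $d_0e_{11}>0$ is the union of
$$\mathcal S_{\rm low}=\{P_{22}>0,\ \rho>0\},\qquad \mathcal S_{\rm island}=\{P_{11}<0\}.$$
There the four small eigenvalues are imaginary, but [1] says nothing about the rest of the spectrum. The curves $P_{11}=0$ and $P_{22}=0$ are left open.

The case $b=0$ is treated in [2], and finite depth in [3]. These works extend the gravity-wave theory of [4, 5]. Nonlinear modulational instability in the focusing regime is proved in [6], and numerical spectra are computed in [7].

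In neighbouring problems the following is known.

- Gravity waves at the critical depth, where the index degenerates, are unstable [8].
- Deep-water gravity waves have a high-frequency instability with growth rate of order $\epsilon^4$ [9].
- Small deep-water gravity waves with any constant vorticity are unstable. This is proved in [10] by combining modulational and high-frequency instabilities.
- Some finite-depth capillary–gravity waves are spectrally stable to two-dimensional perturbations [11]; see also [12].
- Small gravity waves are transversally unstable [13, 14, 15]. For transverse instability with surface tension see [16].

### New results

**Theorem 1 (classification).** *Let $(\kappa,b)$ be admissible and $\epsilon>0$ sufficiently small.*

*(a) If $P_{11}<0$, the Stokes wave is spectrally stable and 3D stable.*

*(b) If $P_{11}\ge0$, it is spectrally unstable.*

To our knowledge, part (a) gives the first periodic water waves proved to be 3D stable. Part (b) with $b=0$ shows that all small non-resonant deep-water capillary–gravity waves are unstable, including those in the Benjamin–Feir stable window of [2].

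Theorem 1 follows from three more precise results. Write $c(\epsilon)=c_0+\frac12e_{11}\epsilon^2+c_4\epsilon^4+O(\epsilon^6)$.

**Theorem 2 (the transition curves).** *For admissible $(\kappa,b)$, the discriminant $\Delta$ is analytic in $(\mu,\epsilon^2)$, and*
$$\Delta(\mu,\epsilon)=-d(\mu)\Big[\mu^2d(\mu)+\epsilon^2\big(e_{11}-c_0\mu+O(\mu^2)\big)\Big]+O(\epsilon^4),\tag{1.2}$$
$$\Delta(0,\epsilon)=-\epsilon\,c'(\epsilon)\big(d_0+O(\epsilon^2)\big).\tag{1.3}$$

*(a) If $P_{11}=0$, then $c_4<0<d_0$. For small $\mu,\epsilon>0$, the pair $\lambda^\pm$ is unstable exactly when*
$$\mu<\frac{c_0+\sqrt{c_0^2-16d_0c_4}}{2d_0}\,\epsilon^2+O(\epsilon^4).$$
*Its maximal growth rate is of order $\epsilon^4$.*

*(b) If $P_{22}=0$, then $e_{11}>0$ and $d_*:=-\omega''''(1)/24>0$. There is $C_*$ such that, for each $\vartheta\in(0,1)$ and all small $\epsilon>0$, the pair is unstable when*
$$C_*\epsilon\le\mu\le\vartheta\,(e_{11}/d_*)^{1/4}\epsilon^{1/2}.$$
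*Its maximal growth rate is $(\frac12e_{11}+o(1))\epsilon^2$.*

**Theorem 3 (instability away from the origin).** *Let $(\kappa,b)$ be admissible with $\rho>0$; this includes $\mathcal S_{\rm low}$. Let $\mu_*\in(1,2)$ be the unique solution of $\omega(\mu+1)+\omega(\mu-1)=2c_0$, and put $\sigma_*=c_0(\mu_*-1)+\omega(\mu_*-1)$. There is $\gamma_0>0$ such that, for all small $\epsilon>0$, the spectrum of $\mathcal L$ contains a point $\lambda=i\sigma_*+O(\epsilon)$ with $\operatorname{Re}\lambda\ge\gamma_0\epsilon^2$.*

**Theorem 4 (the stability boundary at positive amplitude).** *The rectangle $\mathcal K=[0,\frac18]\times[\frac15,\frac25]$ is admissible and contains $\{P_{11}\le0\}$. There are $\epsilon_0>0$ and an analytic function*
$$\Lambda(\kappa,b,\epsilon)=e_{11}\big(1+O(\epsilon^2)\big)+\Big(4c_4-\frac{c_0^2}{4d_0}\Big)\epsilon^2+O(\epsilon^4)$$
*such that, for all $(\kappa,b)\in\mathcal K$ and $0<\epsilon<\epsilon_0$,*
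$$\text{spectrally stable}\iff\text{3D stable}\iff\Lambda\ge0 .$$

We do not treat nonlinear stability, or the range $\mu<C_*\epsilon$ in Theorem 2(b). As in [1], resonant parameters are excluded, since there the Stokes branch is replaced by Wilton ripples. See [17] for the case $(\kappa,b)=(\frac12,0)$.

The proofs reduce the eigenvalue problem to a scalar symmetric quadratic pencil in conformal variables. We use Babenko's variational principle [18] and Lyapunov–Schmidt reduction as in [4]. The stability proof is a global form of the energy-signature argument of MacKay and Saffman [19], which is also used in [11, 17]. The term $-c_0\mu$ in (1.2) is Dysthe's mean-flow correction [20].

**Notation.** $D=-i\partial_u$, $D_\mu=D+\mu$, and $\langle\cdot\rangle$ is the mean over a period. If $b=0$, read $H^2$ for $H^4$ and $H^{k+2}$ for $H^{k+4}$.

## 2. The Stokes wave

Parametrize the surface conformally by
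$$z=x+iy=u+i\sum_{n\ge0}y_ne^{-inu},\qquad y_n\in\mathbb R.$$
Write $z_u=e^{\tau+i\theta}$ and $J=e^{2\tau}$. Then $x_u=1+|D|y$, $\partial_s=e^{-\tau}\partial_u$ and $K=\theta_s$. The complex velocity in the moving frame is $-c/z_u$, so travelling waves solve
$$\mathcal B:=\tfrac{c^2}2(J^{-1}-1)+y+\mathcal P=0.\tag{2.1}$$

For large $k$, the map $y\mapsto\mathcal B$ is analytic near $0$ from even functions in $H^{k+4}$ to even functions in $H^k$. Its derivative at $0$ is $1-c^2|D|+\kappa D^2+bD^4$. For admissible parameters and $c=c_0$, the kernel is spanned by $\cos u$.

The Crandall–Rabinowitz theorem therefore gives a unique analytic branch with $y_1=\epsilon$. It is the branch of [1], and the two amplitude parameters agree to leading order. For $b>0$ it is also locally analytic in $(\kappa,b)$.

By uniqueness, $\epsilon\mapsto-\epsilon$ corresponds to $u\mapsto u+\pi$. By induction, the coefficient of $\epsilon^n$ in $y$ is a trigonometric polynomial of degree at most $n$.

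**Lemma 5.** *We have $2y_2=P_0\epsilon^2+O(\epsilon^4)$ with $P_0=1+c_0^2/\rho$, and $c=c_0+\frac12e_{11}\epsilon^2+O(\epsilon^4)$. If $P_{11}=0$, then $c_4<0$.*

*Proof.* The functional
$$\mathcal A=\Big\langle\tfrac12y^2x_u-\tfrac{c^2}2y|D|y+\kappa(|z_u|-1)+\tfrac b2\,\theta_u^2/|z_u|\Big\rangle$$
has first variation $\langle\mathcal B\,\operatorname{Im}(\bar z_u\,\delta z)\rangle$, so the wave is a critical point. Criticality in $y_0$ gives $y_0=-\frac12\sum ny_n^2$, which we substitute.

Write $2y_2=\epsilon^2P$ and $3y_3=\epsilon^3R$. The modes $n\ge4$ are $O(\epsilon^4)$, and by translation invariance they contribute $O(\epsilon^8)$ to $\mathcal A$. The first three Fourier coefficients of $\phi=z_u^{1/2}$ and $\chi=z_u^{-1/2}$ are
$$\phi_{1,2,3}=\tfrac\epsilon2,\ \ \tfrac{\epsilon^2}2(P-\tfrac14),\ \ \tfrac{\epsilon^3}2(R-\tfrac P2+\tfrac18),\qquad \chi_{1,2,3}=-\tfrac\epsilon2,\ \ -\tfrac{\epsilon^2}2(P-\tfrac34),\ \ -\tfrac{\epsilon^3}2S,$$
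where $S=R-\frac32P+\frac58$. We use the identities
$$|z_u|=|\phi|^2,\qquad \theta_u^2/|z_u|=2|\chi_u|^2-2\operatorname{Re}(\chi_u^2\bar\chi/\chi).$$
With sums over $n\ge1$, they give
$$\begin{aligned}4\mathcal A={}&\sum(1-nc^2)y_n^2+2y_1^2y_2+6y_1y_2y_3-\tfrac12\Big(\sum ny_n^2\Big)^2+4\kappa\sum\phi_n^2\\&+4b\Big(\sum n^2\chi_n^2+\chi_1^2\chi_2+4\chi_1\chi_2\chi_3-\chi_1^3\chi_3\Big)+O(\epsilon^8)\\={}&(c_0^2-c^2)\sum ny_n^2+\epsilon^4F_4(P)+\epsilon^6F_6(P,R)+O(\epsilon^8).\end{aligned}$$
The remainder is analytic, and
$$F_4=\tfrac{1-2c_0^2}4P^2+P-\tfrac12+\kappa(P-\tfrac14)^2+b(P-\tfrac34)(4P-\tfrac72)=\frac{P_{11}}{16\rho}-\frac\rho4(P-P_0)^2,$$
$$F_6=\tfrac{1-3c_0^2}9R^2+PR-\tfrac12P^2+\kappa(R-\tfrac P2+\tfrac18)^2+bS(9S-2P+\tfrac54).$$

Criticality in $y_2$ and $y_3$ gives $P=P_0+O(\epsilon^2)$ and $R=R_0+O(\epsilon^2)$, where $R_0$ is the critical point of $F_6(P_0,\cdot)$. Along the branch, $d\mathcal A/d\epsilon=c'\,\partial_c\mathcal A$. Hence
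$$c^2-c_0^2=\big(2\epsilon^2F_4(P_0)+3\epsilon^4F_6(P_0,R_0)+O(\epsilon^6)\big)\big(1+O(\epsilon^2)\big).$$
This gives the coefficient $\frac12e_{11}$. If $P_{11}=0$, it also gives $2c_0c_4=3F_6(P_0,R_0)$.

We now parametrize the curve $P_{11}=0$. Note that
$$P_{11}=2(4b-1)(11b-4)+\kappa(1+6b+2\kappa)=4c_0^4+\rho(4+\kappa-6b).\tag{2.2}$$
On the curve, the first form gives $b\ge\frac14$, so $a:=-c_0^2/\rho>0$ and $P_0=1-a$. The second form gives
$$\frac\kappa{c_0^2}=\frac{2(3a-1)(1-2a)}{3a},\qquad \frac b{c_0^2}=\frac{1-3a+4a^2}{5a}.$$
Thus $\frac13\le a\le\frac12$. Substituting these values and $1/c_0^2=1-(\kappa+b)/c_0^2$, we obtain
$$\frac{F_6(P_0,R)}{c_0^2}=\frac{2Q_2}{27a}R^2+\frac{Q_1}{3a}R+\frac{Q_0}{192a},$$
where
$$Q_2=48a^2-35a+16>0,\qquad Q_1=48a^3-58a^2+31a-7,$$
$$Q_0=3072a^4-5520a^3+4040a^2-1493a+227.$$
Therefore
$$c_4=c_0\,\frac{Q_0Q_2-72Q_1^2}{128\,aQ_2}.$$
Finally, with $t=3a-1\ge0$,
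$$\begin{aligned}Q_0Q_2-72Q_1^2&=-18432a^6+28416a^5-20208a^4+5912a^3+135a^2-585a+104\\&=-\tfrac1{81}\big(1204+5917t+2825t^2+9336t^3+3568t^4+2816t^5+2048t^6\big)<0.\qquad\square\end{aligned}$$

## 3. The linearization as a scalar pencil

### 3.1 The linearized equations

In three dimensions the pressure is [21]
$$\mathcal P=-\kappa K+b\big(\Delta_SK+\tfrac12K^3-2KK_G\big).$$
Here $K$ is the sum of the principal curvatures, $K_G$ is their product, and $\Delta_S$ is the surface Laplacian. We consider perturbations proportional to $e^{i\ell Y}$, where $Y$ is the transverse coordinate. The two-dimensional problem is $\ell=0$.

A normal displacement $h$ of the surface produces
$$\delta K=h_{ss}+(K^2-\ell^2)h,\qquad\delta K_G=-\ell^2Kh,$$
$$\delta(\Delta_SK)=(\partial_s^2-\ell^2)\delta K+KK_{ss}h+(KK_sh)_s .$$
Hence $\delta\mathcal P=\mathcal P'_\ell h$, where
$$\mathcal P'_0=-\kappa(\partial_s^2+K^2)+b\big(\partial_s^4+\tfrac52\partial_sK^2\partial_s+3K_s^2+4KK_{ss}+\tfrac32K^4\big),$$
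$$\mathcal P'_\ell=\mathcal P'_0+\ell^2\big(\kappa-2b\partial_s^2-\tfrac b2K^2\big)+b\ell^4.\tag{3.1}$$

Let $(V,B)$ be the velocity of the wave at the surface, $\hat\eta$ the perturbation of the elevation, and $v$ the good unknown. The standard linearized system ([1, §2], [22]) is
$$\hat\eta_t=\big((c-V)\hat\eta\big)_x+G(\eta)v,\qquad v_t=(c-V)v_x-\big(1+(V-c)B_x\big)\hat\eta-d\mathcal P[\hat\eta],$$
where $G(\eta)$ is the Dirichlet–Neumann operator.

We pass to the variable $u$ and put $w=x_u\hat\eta/J$. The displacement $\hat\eta$ has normal part $e^\tau w$ and tangential part $\hat\eta\sin\theta$, so
$$d\mathcal P[\hat\eta]=\mathcal P'_\ell(e^\tau w)+\hat\eta\sin\theta\,\mathcal P_s .$$
From $V-c-iB=-c/z_u$ and (2.1) we get
$$c-V=\frac{cx_u}J,\qquad (V-c)B_x=\frac{c^2}J(K\cos\theta-\tau_s\sin\theta),\qquad\mathcal P_s=\frac{c^2\tau_s}J-\sin\theta .$$
The system becomes
$$Jw_t=cw_u+G^\ell v,\qquad Jv_t=cv_u-A^\ell w,\qquad A^\ell=Jx_u+c^2\theta_u+J\mathcal P'_\ell e^\tau.\tag{3.2}$$
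The operator $A^\ell$ is symmetric, and we write $A=A^0$. The operator $G^\ell$ is the Dirichlet–Neumann operator of $-\nabla^2+\ell^2|z'|^2$ in the lower half-plane. In particular $G^0=|D|$.

For $\ell=0$, (3.2) defines $\mathcal L$. Conjugation by $\operatorname{diag}(J,1)$ turns it into the operator of [1].

At Floquet exponent $\mu$ we replace $D$ by $D_\mu$ and keep the letters $A^\ell,G^\ell$. The operator $\mathcal L_\mu:H^4\times H^1\to L^2\times L^2$ on periodic functions is norm-continuous in $(\mu,\epsilon)$, and $\mathcal L_\mu-1$ is invertible at $\epsilon=0$. So $\mathcal L_\mu$ has compact resolvent for small $\epsilon$.

By Bloch theory, the spectrum of $\mathcal L$ is the union of the spectra of the $\mathcal L_\mu$ [1, §2]. These spectra are $1$-periodic in $\mu$, and $\mu\mapsto-\mu$ conjugates them.

For $\mu\notin\mathbb Z$ we can eliminate $v$. Then $\lambda=i\sigma$ is an eigenvalue of $\mathcal L_\mu$ if and only if
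$$T=A-(\sigma J-cD_\mu)\,|D_\mu|^{-1}(\sigma J-cD_\mu):H^4\to L^2\tag{3.3}$$
has a nontrivial kernel. For real parameters the Fourier matrix of $T$ is real and symmetric, because the wave is even.

We also need the operator $L=A-c^2|D|$ on periodic functions. Let $\delta z=z_u(\tilde w+iw)$ be a periodic variation that extends boundedly and holomorphically to the lower half-plane. Then $\tilde w_u=|D|w$, and
$$\delta\tau=|D|w-\theta_uw+\tilde w\tau_u,\qquad\delta y=x_uw+\tilde wy_u,\qquad\delta\mathcal P=\mathcal P_0'(e^\tau w)+\tilde w\,\mathcal P_u.$$
Since $\mathcal B_u=0$, this gives
$$J\,\delta\mathcal B=Lw.\tag{3.4}$$

### 3.2 Expansion of the pencil

We display the gravity constant $g=1$ to make homogeneity visible. We have
$$T=T_0(D_\mu)+\epsilon T_1+\epsilon^2T_2+O(\epsilon^3),\qquad T_0(\xi)=g+\kappa\xi^2+b\xi^4-\frac{(\sigma-c_0\xi)^2}{|\xi|}.$$
The operator $T_1$ shifts Fourier modes by $\pm1$, and $T_2$ shifts them by $0$ or $\pm2$.

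**Lemma 6.** *For $j=1,2$ put $p=n+\mu$, $q=p+j$, $r=pq$ and*
$$E=c_0\sigma(\operatorname{sgn}p+\operatorname{sgn}q)-\sigma^2\big(|p|^{-1}+|q|^{-1}\big).$$
*Then $2(T_1)_{n+1,n}=\alpha(p)$ and $4(T_2)_{n+2,n}=P_0W(p)+C(p)$, where*
$$\begin{aligned}\alpha&=3g-c_0^2+\kappa(1+r)+b(1+3r-r^2)+2E&&(j=1),\\ W&=6g-4c_0^2+\kappa(8+2r)+b(32+24r-2r^2)+4E&&(j=2),\\ C&=2g+2c_0^2-\kappa(4+\tfrac r2)+b(\tfrac32r^2-\tfrac{39}2r-28)-4\sigma^2/|p+1|&&(j=2).\end{aligned}$$

*Proof.* These entries involve only the terms $\epsilon^ke^{iku}$ of the coefficients of $T$. With $Z=\frac\epsilon2e^{iu}$, those terms are
$$J\simeq1+2Z+4P_0Z^2,\qquad x_u\simeq\tfrac12(1+J),\qquad\tau\simeq Z+(2P_0-1)Z^2,\qquad\theta_u\simeq-D\tau .$$

The capillary part of $A$ is $-\kappa[\partial_ue^\tau\partial_u+e^\tau(\tau_{uu}+\theta_u^2)]$.

The $\partial_s^4$ part has quadratic form $b\langle e^{-\tau}|(w_u+\tau_uw)_u|^2\rangle$. Its contribution is the coefficient of $Z^j$ in
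$$b\big(1-Z+(\tfrac32-2P_0)Z^2\big)\varpi(p)\varpi(-q),\qquad\varpi(p)=p^2+(p+1)Z+(4P_0-2)(p+2)Z^2.$$

In the remaining bending terms it suffices to use $K\simeq-Z$. The contributions are as follows.

| Term | $j=1$ | $j=2$ |
|---|---|---|
| $gJx_u+c^2\theta_u$ | $3g-c_0^2$ | $g(6P_0+2)-c_0^2(4P_0-2)$ |
| capillary part, divided by $\kappa$ | $1+r$ | $(2P_0-\frac12)r+8P_0-4$ |
| $\partial_s^4$ part, divided by $b$ | $1+3r-r^2$ | $(4P_0-2)(8+6r)+(\frac32-2P_0)r^2-5(r+1)$ |
| other bending terms, divided by $b$ | $0$ | $-\frac52r-7$ |
| $T-A$ | $2E$ | $4P_0E-4\sigma^2/\lvert p+1\rvert$ |

Adding the rows proves the lemma. $\square$

Let $I\subset\mathbb Z$ be finite, let $\Pi$ be the projection onto the modes in $I$, and put $\Pi'=1-\Pi$. Suppose $\Pi'T\Pi'$ is invertible at a point with $\epsilon=0$. Near that point, $T$ has a kernel if and only if the Schur complement
$$M=\Pi T\Pi-\Pi T\Pi'(\Pi'T\Pi')^{-1}\Pi'T\Pi$$
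is singular. The matrix $M$ is analytic, and real symmetric for real parameters. The entry $M_{nk}$ has the parity of $n-k$ in $\epsilon$, and
$$M_{nn}=T_0(n+\mu)+O(\epsilon^2),\qquad M_{nk}=O\big(\epsilon^{\min(|n-k|,3)}\big).\tag{3.5}$$
If $\pm1\in I$ and $0\notin I$, then
$$M_{1,-1}=\frac{\epsilon^2}4\Gamma+O(\epsilon^4),\qquad\Gamma=P_0W(\mu-1)+C(\mu-1)-\frac{\alpha(\mu-1)\,\alpha(\mu)}{T_0(\mu)}.\tag{3.6}$$

## 4. Proof of Theorem 2

**Reduction.** Put $\sigma=\mu\nu$ with $0<\mu<1$. Let $\Pi_0$ be the projection onto constants, and let $\Sigma=\operatorname{sgn}D+\Pi_0$. Then
$$T=A-c^2(|D|+\mu\Sigma)+c\mu\nu(J\Sigma+\Sigma J)-\mu\nu^2J\big(\mu|D_\mu|^{-1}\big)J .$$
The multiplier $\mu|D_\mu|^{-1}$ extends analytically to $\mu=0$, with value $\Pi_0$. So $T$ is analytic in $(\nu,\mu,\epsilon)$ near $(\nu_0,0,0)$, where $\nu_0=c_0-\omega'(1)$. At $\mu=0$ it equals $L$.

By admissibility we may take $I=\{\pm1\}$. We claim that, in the basis $(e^{iu}\pm e^{-iu})/\sqrt2$,
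$$M=\begin{pmatrix}m_1&\mu m_2\\ \mu m_2&\mu^2m_3\end{pmatrix},\tag{4.1}$$
with $m_j$ analytic in $(\nu,\mu,\epsilon^2)$.

Since $L$ preserves parity, $M$ is diagonal at $\mu=0$. Taking $\delta z=1$ in (3.4) shows that $Lw_0=0$ for the odd function $w_0=-y_u/J=\epsilon\sin u+O(\epsilon^2)$. So the lower right entry vanishes at $\mu=0$.

For $\epsilon\neq0$, the $\mu$-derivative of that entry at $\mu=0$ is a multiple of $(\partial_\mu T\,w_0,w_0)$. This vanishes, because $\Pi_0w_0=\Pi_0Jw_0=0$ and the remaining terms of $\partial_\mu T$ reverse parity. This proves (4.1).

Next, differentiate (2.1) in $\epsilon$. By (3.4),
$$Lw_1=cc'(J-1),\qquad w_1=\operatorname{Im}(\partial_\epsilon z/z_u)=\cos u+O(\epsilon).$$
Since $J-1=2\epsilon\cos u+O(\epsilon^2)$, this identity and parity in $\epsilon$ give
$$m_1|_{\mu=0}=2\epsilon cc'\big(1+O(\epsilon^2)\big),\tag{4.2}$$
independently of $\nu$. Expanding $T_0(\mu\pm1)$ gives
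$$m_2(\nu,0,0)=2c_0(\nu-\nu_0),\qquad m_3(\nu_0,0,0)=2c_0d_0.\tag{4.3}$$

By the Weierstrass preparation theorem,
$$-\mu^{-2}\det M=m_2^2-m_1m_3=\Theta\,\big[(\nu-\nu_1)^2+\Delta\big].\tag{4.4}$$
Here $\Theta(\nu_0,0,0)=4c_0^2$, and $\nu_1,\Delta$ are real analytic in $(\mu,\epsilon^2)$. The two roots give the pair $\lambda^\pm$ of (1.1).

**Proof of (1.3).** Set $\mu=0$ and treat $m_1$ as an independent small parameter in (4.4). The resulting $\Delta$ vanishes when $m_1=0$. By (4.3), its $m_1$-derivative at $m_1=\epsilon=0$ is $-d_0/(2c_0)$. Inserting (4.2) gives (1.3).

**Proof of (1.2).** Up to $O(\mu^2)$, Lemma 6 gives
$$\alpha(\mu)=2+\mu(\kappa+3b+4c_0\nu-2\nu^2),\qquad\alpha(\mu-1)=2-\mu(\kappa+3b+2\nu^2),$$
$$T_0(\mu)=1-\mu(c_0-\nu)^2,\qquad W(\mu-1)=2c_0^2,\qquad C(\mu-1)=2+2c_0^2-\tfrac72\kappa-7b-4\mu\nu^2.$$
Together with (2.2), these yield
$$\Gamma=4c_0(e_{11}-c_0\mu)+O(\mu^2).\tag{4.5}$$

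Suppose $\omega''(1)=0$. Differentiating $\omega^2$ at $k=1$ gives
$$\omega\omega'''=3\kappa+30b>0,\qquad 2\omega\omega''''+8\omega'\omega'''=120b.$$
Since $\omega'/\omega>\frac12$, we get $\omega''''(1)<0$. So in all cases $d(\mu)\neq0$ for small $\mu>0$.

Fix such a $\mu$. At $\epsilon=0$ the two roots are
$$\sigma_\pm=\pm\big(c_0(1\pm\mu)-\omega(1\pm\mu)\big).$$
They are distinct, and $\partial_\sigma T_0(\mu\pm1)=\pm2\omega(1\pm\mu)/(1\pm\mu)$ at $\sigma_\pm$. To order $\epsilon^2$, the perturbed roots solve $M_{\pm1,\pm1}=0$.

By (4.1), $M_{\pm1,\pm1}=M_{1,-1}\pm\mu m_2+\mu^2m_3$. By (4.5), its $\epsilon^2$-coefficient at $\sigma_\pm$ is
$$c_0(e_{11}-c_0\mu)\pm k_0\mu+O(\mu^2),$$
with the same constant $k_0$ for both signs. The terms linear in $\pm\mu$ cancel in the difference of the roots. So the Taylor expansion of that difference in $\epsilon^2$ begins
$$\sigma_--\sigma_+=2\mu^2d(\mu)+\epsilon^2\big(e_{11}-c_0\mu+O(\mu^2)\big)+\cdots .$$
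Since $\Delta=-(\sigma_--\sigma_+)^2/(4\mu^2)$, this identifies the first two Taylor coefficients of $\Delta$ in $\epsilon^2$. The remainder is $O(\epsilon^4)$ uniformly in $\mu$, by joint analyticity. This proves (1.2).

**The two curves.** We shall use the implication
$$\rho\le0\ \Longrightarrow\ 6\kappa+30b>1\ \Longrightarrow\ P_{22}>0.\tag{4.6}$$

(a) By (2.2) and (4.6), $d_0>0$. By Lemma 5, $c_4<0$. By (1.2), $\Delta$ is strictly concave in $\mu$ near the origin. For bounded $X$, (1.2) and (1.3) give
$$\Delta(\epsilon^2X,\epsilon)=-d_0\epsilon^4\big(d_0X^2-c_0X+4c_4+O(\epsilon^2)\big).$$
The quadratic has one negative and one positive root, and (a) follows.

(b) Here $\rho>0$ by (4.6), and $b\le\frac1{30}$. So $e_{11}>0$ by (2.2). Also $d(\mu)=-d_*\mu^2(1+O(\mu^2))$ with $d_*>0$. Thus
$$\frac{\Delta}{|d(\mu)|\epsilon^2}=e_{11}-\frac{d_*\mu^4}{\epsilon^2}\big(1+O(\mu^2)\big)+O(\mu)+O\Big(\frac{\epsilon^2}{\mu^2}\Big).$$
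This is positive on the stated interval, and $\Delta>0$ forces $\mu=O(\epsilon^{1/2})$. In that range, with $X=\mu^2|d(\mu)|$,
$$\mu^2\Delta=X(e_{11}\epsilon^2-X)+o(\epsilon^4).$$
Maximizing over $X$ gives the growth rate. $\square$

## 5. Proof of Theorem 4

If $P_{11}\le0$, then (2.2) gives $\frac14\le b\le\frac4{11}$ and $\frac52\kappa\le\frac{25}{88}$. So $(\kappa,b)\in\mathcal K$.

**Lemma 7.** *Let $(\kappa,b)\in\mathcal K$ and $f(k)=\omega(k)-c_0k$. Then $f(k)>0$ for every real $k\neq0$ outside $(\frac45,\frac43)$. Moreover,*
$$f(k)+f(k')>0\qquad\text{whenever }k\notin\mathbb Z\text{ and }k+k'\in\mathbb Z .$$

*Proof.* Clearly $f(k)>0$ for $k<0$. For $k>0$,
$$\omega^2-c_0^2k^2=k(k-1)\big(\kappa k+b(k+k^2+k^3)-1\big).$$
The last factor is increasing, negative at $\frac45$, and positive at $\frac43$. This proves the first claim.

For the second claim, we may therefore assume $k\in(\frac45,\frac43)$ and $k\ne1$. The function $\omega$ is strictly convex on $[\frac23,\infty)$, because there
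$$4\omega^3\omega''=P_{22}(\kappa k^2,bk^4)\ge30bk^4-1>0.$$
Let $j=k+k'$.

- If $j\ge2$, then $k'>\frac23$, so $f(k)+f(k')\ge2f(j/2)\ge0$. The first inequality is strict for $j=2$, and the second for $j\ge3$.
- If $j\le0$, or if $j=1$ and $k>1$, then $\omega(k)>jc_0$, and the claim follows.
- If $j=1$ and $k=1-h$ with $0<h<\frac15$, we use $\omega'(1)<2$ to get $\omega(1-h)+\omega(h)\ge c_0-2h+\sqrt h>c_0$. $\square$

In particular $\mathcal K$ is admissible, and $d_0>0$ on $\mathcal K$.

**Lemma 8.** *Fix real $\mu,\ell,\sigma$ and put $N=\sigma J-cD_\mu$. Suppose that*
$$(A^\ell w,w)+(|D_\mu|v,v)+2\operatorname{Re}(iNv,w)\ge0\quad\text{for all }(w,v).\tag{5.1}$$
*Then (3.2) has no eigenvalue off $i\mathbb R$ at $(\mu,\ell)$. For $\mu\notin\mathbb Z$, condition (5.1) holds if $T+A^\ell-A\ge0$.*

*Proof.* Dirichlet's principle gives $G^\ell\ge|D_\mu|$. Hence
$$H=\begin{pmatrix}A^\ell&iN\\-iN&G^\ell\end{pmatrix}\ge0 .$$
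An eigenvector $U=(w,v)$ with eigenvalue $\lambda$ satisfies $HU=(\lambda-i\sigma)(-Jv,Jw)$. Therefore
$$(HU,U)=2i(\lambda-i\sigma)\operatorname{Im}(Jw,v).$$
The left side is real, so both sides vanish if $\operatorname{Re}\lambda\ne0$. Since $H\ge0$, this gives $HU=0$, and then $U=0$.

The last statement follows by completing the square in $v$. $\square$

**The function $\Lambda$.** The construction of Section 4 is analytic in $(\kappa,b)$ and uniform on $\mathcal K$. Fix a small $\mu_0>0$. By (1.2), $\Delta(\cdot,\epsilon)$ is strictly concave on $[0,\mu_0]$. Its maximum is attained at
$$\mu_{\max}=\frac{c_0\epsilon^2}{2d_0}+O(\epsilon^4)>0,\qquad \Delta(\mu_{\max},\epsilon)=\Delta(0,\epsilon)+\frac{c_0^2}4\epsilon^4+O(\epsilon^6).$$
Set $\Lambda=-\Delta(\mu_{\max},\epsilon)/(d_0\epsilon^2)$. It is analytic, and (1.3) gives the stated expansion.

If $\Lambda<0$, the wave is unstable already for $\ell=0$. Assume from now on that $\Lambda\ge0$, so that $\Delta\le0$ on $[0,\mu_0]$. We verify (5.1) for every $\mu\in[0,\frac12]$ and every $\ell$, which suffices by symmetry.

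By (3.1),
$$A^\ell-A=\ell^2A'+b\ell^4e^{3\tau},\qquad A'=J\big(\kappa-2b\partial_s^2-\tfrac b2K^2\big)e^\tau .$$
At $\epsilon=0$ we have $A'=\kappa+2bD_\mu^2$. We claim that for every $\mu\in(0,\frac12]$ there is a real $\sigma$ such that
$$T\ge0\quad\text{and}\quad T+A'\ge0.\tag{5.2}$$

**The range $0<\mu\le\mu_0$.** Take $\sigma=\mu\nu_1$. At $\mu=\epsilon=0$, Lemma 7 shows that the symbol of $L$ is positive except at $n=\pm1$, where it vanishes. So $\Pi'T\Pi'$ and $T+A'$ are coercive in the $H^2$ norm there. They remain so if $\mu_0$ and $\epsilon$ are small.

By (4.3), $m_3>0$. By (4.4), $\det M=-\mu^2\Theta\Delta\ge0$. Hence $M\ge0$, and so $T\ge0$.

**The range $\mu_0\le\mu\le\frac12$.** We have $T_0(\xi)>0$ exactly when $-f(\xi)<\sigma<f(-\xi)$. By Lemma 7,
$$\max_{n\in\mathbb Z}\big(-f(n+\mu)\big)<\min_{n\in\mathbb Z}f(-n-\mu).$$
Choose $\sigma$ strictly between these numbers. At $\epsilon=0$, both $T$ and $T+A'$ are then coercive on $H^2$.

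Coercivity is an open condition in $(\kappa,b,\mu,\epsilon)$. By compactness, (5.2) holds on $\mathcal K\times[\mu_0,\frac12]$ for all $\epsilon$ below a uniform $\epsilon_0$. This proves the claim.

**Conclusion.** If $|\ell|\le1$, then
$$T+A^\ell-A\ge(1-\ell^2)T+\ell^2(T+A')\ge0.$$
If $|\ell|\ge1$, then $A^\ell\ge A$, because $K^2\le2$ for small $\epsilon$. So (5.1) holds for all $\ell$ and all $\mu\in(0,\frac12]$. Letting $\mu\to0$ gives (5.1) at $\mu=\sigma=0$.

Lemma 8 now gives 3D stability. The case $\ell=0$ is spectral stability. $\square$

## 6. Proof of Theorem 3

The function $\omega(\mu+1)+\omega(\mu-1)$ is increasing on $[1,2]$. It is less than $2c_0$ at $\mu=1$, because $4c_0^2-\omega(2)^2=2\rho>0$. It exceeds $2c_0$ at $\mu=2$. So $\mu_*$ is well defined.

Write $\omega(\mu_*\pm1)=c_0(1\pm\Omega)$ with $0<\Omega<1$. Then $\sigma_*=c_0(\mu_*-\Omega)$. At $(\sigma_*,\mu_*)$ we have $T_0(\mu_*\pm1)=0$. Also $t_0:=T_0(\mu_*)>0$, since $\omega(\mu_*)>c_0\Omega$.

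### 6.1 The coupling coefficient does not vanish

For pure gravity waves the next quantity is zero, by the cancellation found by Dyachenko and Zakharov [23]. Any surface tension or bending makes it positive.

**Lemma 9.** $\Gamma(\sigma_*,\mu_*)>0$.

*Proof.* By homogeneity we may divide $g,\kappa,b$ by $c_0^2$ and $\sigma$ by $c_0$. So in this proof
$$c_0^2=g+\kappa+b=1,\qquad\rho=1-3\kappa-15b>0.$$
In particular $g>\frac23$. Put
$$\mu=\mu_*,\qquad m=\mu^2,\qquad U=3\kappa+5b(2+m),\qquad\beta=mU>0 .$$
The difference and the sum of the equations $(1\pm\Omega)^2=\omega(\mu\pm1)^2$ are
$$2\Omega=1+\beta,\qquad1+\Omega^2=\mu\big[g+\kappa m+bm^2+3\kappa+5b(1+2m)\big].\tag{6.1}$$
Thus $0<\beta<1$, and
$$0<t_0=\frac{\mu-\beta}m-5b(m-1),\qquad\rho=\frac{m-\beta}m+5b(m-1).\tag{6.2}$$

For $p>0$ the functions of Lemma 6 satisfy
$$\alpha(p)=2(p-\sigma)+(2+p)T_0(p)+(1-p)T_0(p+1),$$
$$W(p)=4(p-\sigma)+(4+p)T_0(p)+(2-p)T_0(p+2).$$
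Both identities follow by comparing the coefficients of $g,\kappa,b,1,\sigma,\sigma^2$. At $(\sigma_*,\mu_*)$ they give
$$\alpha(\mu-1)=2(\Omega-1)+(2-\mu)t_0,\qquad\alpha(\mu)=2\Omega+(2+\mu)t_0,\qquad W(\mu-1)=4(\Omega-1).$$
Insert these and $P_0=1+1/\rho$ in (3.6). The result is
$$\Gamma=\frac{1-\beta^2}{t_0}-\frac{2(1-\beta)}\rho+\Gamma_0,\qquad\Gamma_0=C(\mu-1)-(4-m)t_0-4\Omega+2\mu .$$
Here
$$C(\mu-1)=4-\tfrac\kappa2(m+11)+\tfrac b2(3m^2-45m-18)-\frac{4(\mu-\Omega)^2}\mu,\qquad t_0=g+\kappa m+bm^2-\frac{\Omega^2}\mu .$$
In $\Gamma_0$ the two terms $\pm4\Omega^2/\mu$ cancel. Eliminating the remaining term $\mu\Omega^2$ by (6.1) gives
$$\Gamma_0=4\Omega-\mu-\tfrac12(1+5m)U=2-\mu-\beta+\frac{\beta(m-1)}{2m}.$$

By (6.2), $t_0\le(\mu-\beta)/m$ and $\rho\ge(m-\beta)/m$. Therefore
$$\Gamma\ge\frac{(1-\beta^2)m}{\mu-\beta}-\frac{2(1-\beta)m}{m-\beta}+\Gamma_0=\beta(m-1)\Big[\frac2{m-\beta}-\frac\beta{\mu-\beta}+\frac1{2m}\Big].$$
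Finally, $g(\mu-1)\le\omega(\mu-1)^2=\frac14(1-\beta)^2$, so $\mu-1<1-\beta$. Hence
$$2(\mu-\beta)-\beta(m-\beta)=(1-\beta)(2\mu-\beta)-\beta(\mu-1)^2>0,$$
and the bracket is positive. $\square$

### 6.2 The colliding modes

For special parameters, further modes collide at $(\sigma_*,\mu_*)$, and we must allow for this. Let
$$I=\{n\in\mathbb Z:\ \omega(n+\mu_*)=c_0|n+\Omega|\}$$
be the set of modes at which $T_0$ vanishes. We claim that $I$ consists of $\pm1$, at most one $j\ge2$, and at most one $k\le-4$.

First, $0,-2,-3\notin I$. Indeed $t_0>0$, $\omega(2-\mu_*)<c_0$, and $\omega(3-\mu_*)<\omega(2)<2c_0$.

If $n\in I$ and $n\ge-1$, then $\xi=n+\mu_*$ is a positive root of
$$b\xi^5+\kappa\xi^3-c_0^2\xi^2+(1+2c_0\sigma_*)\xi-\sigma_*^2 .$$
By Descartes' rule there are at most three such roots.

If $n\in I$ and $n\le-4$, then $\xi=|n+\mu_*|>2$ solves $\xi\,(\omega(\xi)/\xi-c_0)=\sigma_*>0$. The function $\omega^2/\xi^2$ is convex for $\xi>0$, and is less than $c_0^2$ at $\xi=2$. So on $(2,\infty)$ the left side is positive exactly on a half-line, and is increasing there. This proves the claim.

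For a small scale $\delta$, put
$$\mu=\mu_*+\delta X,\qquad\sigma=\sigma_*+\delta\big[(c_0+\omega'(\mu_*-1))X+\zeta\big],\qquad X\in\mathbb R,\ \zeta\in\mathbb C .$$
For $n\in I$,
$$T_0(n+\mu)=\delta a_n(\zeta+s_nX)+O(\delta^2),\qquad a_n=\frac{2c_0(n+\Omega)}{|n+\mu_*|}.$$
The slopes are
$$s_{-1}=0,\qquad s_n=\omega'(\mu_*-1)+\omega'(|n+\mu_*|)>0\quad(n\ne-1).\tag{6.3}$$
Multiply $M$ on both sides by $\operatorname{diag}(|a_n|^{-1/2})$. This replaces $a_n$ by $\operatorname{sgn}n$, and gives
$$M_{1,-1}=\epsilon^2\big(\gamma+O(\delta+\epsilon^2)\big),\qquad\gamma=\frac{\Gamma(\sigma_*,\mu_*)}{4|a_1a_{-1}|^{1/2}}>0 .$$
By (3.5), the only off-diagonal entries that can be of order $\epsilon$ are $M_{12}=M_{21}$. The mode $k$ is coupled to the others only at order $\epsilon^3$, and the same holds for the pair $(j,-1)$.

### 6.3 Construction of the unstable eigenvalue

**Case 1: all off-diagonal entries are $O(\epsilon^2)$ at $(\sigma_*,\mu_*)$.** Take $\delta=\epsilon^2$. Then $\epsilon^{-2}M$ converges as $\epsilon\to0$, locally uniformly in $(X,\zeta)$. Every non-real zero of
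$$\Phi(\zeta,X)=\zeta+h+\gamma^2\big[(\zeta+\mathsf H(X))^{-1}\big]_{11}$$
is a zero of the limiting determinant. Here $h$ is a real constant, and $\zeta+\mathsf H(X)$ is the limiting block of the modes $1$ and $j$. We omit $j$ if it is absent, or if it is uncoupled from the mode $1$ in the limit.

The matrix $\mathsf H(X)$ is real symmetric, and each of its eigenvectors has a nonzero first component. By (6.3), $\mathsf H'(X)$ is a constant positive diagonal matrix.

Consider $\Phi$ on the real half-line $\zeta>-\min\operatorname{spec}\mathsf H(X)$. There $\partial_\zeta^2\Phi>0$ and $\partial_X\Phi<0$, and $\Phi\to+\infty$ at both ends. The minimum of $\Phi$ on this half-line is positive for very negative $X$ and negative for very positive $X$.

So at some point $(\zeta_0,X_0)$,
$$\Phi=\partial_\zeta\Phi=0,\qquad\partial_\zeta^2\Phi>0,\qquad\partial_X\Phi<0 .$$
Fix $X$ slightly below $X_0$. Then $\Phi(\cdot,X)$ has two non-real zeros. By Hurwitz's theorem, $\det M$ has a zero $\sigma=\sigma_*+O(\epsilon^2)$ with $|\operatorname{Im}\sigma|\ge\gamma_0\epsilon^2$.

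**Case 2: $j=2$, and $M_{12}=\gamma'\epsilon+O(\epsilon^3)$ at $(\sigma_*,\mu_*)$ with $\gamma'\ne0$.** Take $\delta=\epsilon$. Then $\epsilon^{-1}M$ is analytic in $(X,\zeta,\epsilon)$.

We work near $(X_0,0,0)$, where $X_0=|\gamma'|/\sqrt{s_1s_2}$. There the block of the modes $2$ and $k$ is invertible. Eliminating it leaves a symmetric $2\times2$ matrix. Its off-diagonal entry is $\gamma\epsilon+O(\epsilon^2)$, and its diagonal entries are
$$\mathsf D_+=\zeta+s_1X-\frac{\gamma'^2}{\zeta+s_2X}+O(\epsilon),\qquad\mathsf D_-=-\zeta+O(\epsilon).$$
The Jacobian of $(\mathsf D_+,\mathsf D_-)$ with respect to $(X,\zeta)$ is nonzero at $(X_0,0,0)$. So both entries vanish at a real point $(X_\epsilon,\zeta_\epsilon)=(X_0,0)+O(\epsilon)$.

Put $X=X_\epsilon$ and $\zeta=\zeta_\epsilon+\epsilon\zeta'$. The determinant of the $2\times2$ matrix, divided by $\epsilon^2$, converges locally uniformly to
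$$-(1+s_1/s_2)\,\zeta'^2-\gamma^2 .$$
This polynomial has non-real zeros. By Hurwitz's theorem, $\det M$ has a zero $\sigma=\sigma_*+O(\epsilon)$ with $|\operatorname{Im}\sigma|\ge\gamma_0\epsilon^2$.

In both cases $\mu$ is real, so the zeros come in conjugate pairs. One of them gives an eigenvalue $\lambda=i\sigma$ of $\mathcal L_\mu$ with $\operatorname{Re}\lambda\ge\gamma_0\epsilon^2$. $\square$

## 7. Proof of Theorem 1

If $P_{11}<0$, then $(\kappa,b)\in\mathcal K$ and $\rho<0$, so $e_{11}>0$. Hence $\Lambda>0$ for small $\epsilon$, and Theorem 4 gives (a).

Now let $P_{11}\ge0$. Admissibility excludes $\rho=0$, which leaves three cases.

- If $\rho>0$, Theorem 3 gives instability.
- If $\rho<0$ and $P_{11}=0$, Theorem 2(a) gives instability.
- If $\rho<0$ and $P_{11}>0$, then $e_{11}<0<d_0$ by (4.6). By (1.3), $\Delta(\mu,\epsilon)>0$ for small $\mu>0$. This is the Benjamin–Feir instability of [1, 2]. $\square$
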